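# Persuasion and Prejudice: Which Sensitivity Analyses Can Be Doubly Valid?

Claude

*Autonomous unpublished manuscript*

## Abstract

A bound that exists to err on the side of caution ought to keep doing so when its inputs are wrong. Under Tan's marginal sensitivity model this is possible. The sharp bound on a causal effect has a *doubly valid* estimator, one that stays conservative if either the propensity model or the outcome model fails. We determine which other sensitivity models allow this. For any bound that depends continuously on the distribution of the nuisance functions, we find exactly the smallest value that a doubly valid procedure can report. For bounds computed one covariate value at a time, the sharp bound is always attainable if and only if it is separately concave in the propensity score and in the outcome distribution. Rosenbaum's model fails this test whenever the outcome, given the covariates, takes three or more values. We derive the optimal replacement for its bound, and show that the loss can be as large as squaring the sensitivity parameter.

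## 1 Introduction

An observational study can seldom rule out unobserved confounding. A sensitivity analysis responds by limiting how strong the confounding may be, and reporting the most adverse effect compatible with that limit. With continuous covariates, this bound depends on two unknown functions: the propensity score and the conditional distribution of the outcome. Both must be fitted, and either fit may be poor. An estimated bound that is too wide costs power. One that is too narrow certifies robustness that the study does not have.

For example, suppose half of all patients are treated, whatever their covariates. Treated patients have outcome $-1$, $0$ or $1$ with probabilities $0.09$, $0.90$ and $0.01$, and untreated patients have mean outcome zero. Under Rosenbaum's model, the effect on the untreated is negative unless a confounder can multiply the odds of treatment by $\Gamma=9$.

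Now imagine that the covariate space consists of two finely interleaved halves. All the outcomes equal to $1$ come from one half, and all those equal to $-1$ come from the other. A sample will not reveal this structure. Yet, if it is present, $\Gamma=3.5$ is enough to reverse the conclusion.

Dorn, Guo and Kallus [DGK25], building on [DG23], showed that the marginal sensitivity model of Tan [Tan06] has no such weakness. Their estimator converges to the sharp bound when the fits are right. It remains conservative when only the propensity score, or only an outcome regression, is right. They call this double validity.

Their result leaves open which other models have the property. The most prominent case is the model of Rosenbaum [Ros02]. Here the estimator of Yadlowsky et al. [YNB+22] is justified when the nuisance functions are learned faster than $n^{-1/4}$. To our knowledge, it was not known whether a better estimator could stay valid without such accuracy.

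**Refinements.** This paper answers the question by computing the exact price of double validity. The idea is that a continuous covariate can conceal any amount of mean-preserving variation in a nuisance function. A valid procedure must allow for all of this variation, and it turns out that it need allow for nothing else.

Our results are: 1. The smallest value a doubly valid procedure can report, for a general sensitivity model. 2. A necessary and sufficient concavity condition for this value to be the sharp bound. 3. For Rosenbaum's model, a proof that sharpness and double validity are incompatible beyond binary outcomes, a formula for the optimal replacement, and a proof that $n^{-1/4}$ accuracy is needed. 4. A classification of several other standard models.

**Notation.** We observe $n$ independent copies of $(X,T,Y)$. The covariate $X$ lies in $[0,1]^d$ and the treatment $T$ is binary. The outcome lies in a compact set $\mathcal Y\subset\mathbb R$ with at least two points. We study upper bounds on the mean potential outcome $\mathbb E\,Y(1)$. Lower bounds and $\mathbb E\,Y(0)$ are symmetric. Untreated outcomes play no role, so we replace them by a constant.

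A law of the data is then a triple $P=(\nu,g,Q)$. Here $\nu$ is the law of $X$, the propensity score is $g(x)=\mathrm P(T=1\mid X=x)$, and $Q_x$ is the law of $Y$ given $T=1,X=x$. All propensity scores take values in $[\eta,1-\eta]$, for a fixed $\eta\in(0,1/2)$. We write $Q[f]=\int f\,dQ$. Spaces of probability measures carry the weak topology, and all functions are Borel.

The *profile* of $P$ is the law of the pair $(g(X),Q_X)$. We consider sensitivity bounds of the form
$$\Psi(P)=H(\text{profile of }P),\qquad H\text{ continuous}.$$
The bound is *local* if $\Psi(P)=\mathbb E\,h(g(X),Q_X)$ for a continuous function $h$.

## 2 The Price of Double Validity

The analyst starts with fits $\hat g$ and $\hat Q$. We treat them as fixed, as they would be if trained on a separate sample. Fix $\alpha\in(0,1)$. A statistic $U_n$, possibly randomized, *covers* at $P$ if $P^n(U_n\ge\Psi(P))\ge1-\alpha$.

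**Definition 1.** The statistic $U_n$ is *doubly valid* if it covers at every $P$ for which $g(X)=\hat g(X)$ almost surely, and at every $P$ for which $Q_X=\hat Q_X$ almost surely.

Any procedure can be made doubly valid by making it large. We want to know how small it can be in the most favorable case, where both fits happen to be exactly right.

**Definition 2.** An *outcome refinement* of $P$ is a random law $\tilde Q$ on $\mathcal Y$, jointly distributed with $X$, such that $\mathbb E[\tilde Q\mid X]=Q_X$. A *propensity refinement* is a random $\tilde g\in[\eta,1-\eta]$ such that $\mathbb E[\tilde g\mid X]=g(X)$. Put
$$\Psi^{\rm out}(P)=\sup_{\tilde Q}H\big(\text{law of }(g(X),\tilde Q)\big),\qquad \Psi^{\rm prop}(P)=\sup_{\tilde g}H\big(\text{law of }(\tilde g,Q_X)\big),$$
and let $\Psi^*=\max(\Psi^{\rm out},\Psi^{\rm prop})$.

The trivial refinement shows that $\Psi^*\ge\Psi$. Our main result is that the difference is exactly the price of double validity. Proofs are in the appendix.

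**Theorem 3.** *Call $P$ favorable if $\nu$ is atomless and both fits are right, $\nu$-almost surely.*

*(a) For every $n$, every doubly valid $U_n$ and every favorable $P$,*
$$P^n\big(U_n\ge\Psi^*(P)\big)\ge1-\alpha .$$

*(b) There are doubly valid statistics $U_n$ such that $U_n\to\Psi^*(P)$ in probability at every favorable $P$.*

So a doubly valid procedure can converge to the sharp bound $\Psi(P)$ if and only if $\Psi^*(P)=\Psi(P)$. Part (a) holds for each $n$ and $\alpha$. It therefore also constrains procedures whose uniform coverage is only asymptotic.

We say that a bound *admits double validity* if $\Psi^*(P)=\Psi(P)$ for every $P$ with atomless $\nu$.

**Local bounds.** For a continuous function $\theta$ of a law, define its concave envelope by
$$\operatorname{cav}\theta(Q)=\max\{\mathbb E\,\theta(\tilde Q):\mathbb E\,\tilde Q=Q\}.$$
Write $\operatorname{cav}_Qh$ for this envelope of $h(g,\cdot)$. Write $\operatorname{cav}_gh$ for the analogous envelope of $h(\cdot,Q)$ on $[\eta,1-\eta]$.

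**Theorem 4.** *For a local bound,*
$$\Psi^{\rm out}(P)=\mathbb E\operatorname{cav}_Qh(g(X),Q_X),\qquad\Psi^{\rm prop}(P)=\mathbb E\operatorname{cav}_gh(g(X),Q_X).$$
*The bound admits double validity if and only if $h$ is concave in $Q$ for each $g$, and concave in $g$ for each $Q$.*

**Estimation.** Many models bound the counterfactual mean $\mathbb E[Y(1)\mid T=0,X=x]$ by a function $\theta(Q_x)$ of the outcome law alone. Then
$$h(g,Q)=g\,Q[y]+(1-g)\,\theta(Q).\tag{1}$$
This is affine in $g$, so $\Psi^*$ is obtained by replacing $\theta$ with $\operatorname{cav}\theta$.

For such models the envelope has a simple estimator. Let $\mathcal F$ be the set of bounded functions $f$ with $R[f]\ge\theta(R)$ for every law $R$ on $\mathcal Y$. On a compact convex set, the concave envelope of a continuous function is the infimum of its continuous affine majorants [Phe01, Proposition 3.1]. Hence
$$\operatorname{cav}\theta(Q)=\inf_{f\in\mathcal F}Q[f].\tag{2}$$
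Choose uniformly bounded $f_x\in\mathcal F$. Let $\rho(x)=Q_x[f_x]$, and let $\hat\rho$ be a bounded fit for $\rho$. As in [DGK25], average the score
$$\varphi=TY+(1-T)\hat\rho(X)+T\,\frac{1-\hat g(X)}{\hat g(X)}\big(f_X(Y)-\hat\rho(X)\big).$$
Conditioning on $X$ gives
$$\mathbb E\,\varphi=\mathbb E\big[TY+(1-g)\rho\big]+\mathbb E\big[(g-\hat g)(\rho-\hat\rho)/\hat g\big].\tag{3}$$
The first term is at least $\Psi(P)$, however badly $f_x$ is chosen. The second vanishes if $\hat g$ or $\hat\rho$ is right. Taking $\hat\rho(x)=\hat Q_x[f_x]$ and adding Hoeffding's margin to the average gives a doubly valid statistic. If each $f_x$ is within $\delta$ of the infimum in (2) at $\hat Q_x$, then at favorable laws the limit is within $\delta$ of $\Psi^*$.

## 3 Rosenbaum's Model

Rosenbaum's model says that, at fixed $X$, the unobserved confounder changes the odds of treatment by a factor of at most $\Gamma>1$. Its sharp bound [YNB+22] is (1) with
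$$\theta_\Gamma(Q)=\max_{1\le w\le\Gamma}\frac{Q[wy]}{Q[w]},\tag{4}$$
where the maximum is over functions $w$ of the outcome. Equivalently, $\theta_\Gamma(Q)$ is the unique root $t$ of
$$Q[\psi_t]=0,\qquad\psi_t(y)=\Gamma(y-t)_+-(t-y)_+ .$$
The maximum in (4) is attained at $w=1+(\Gamma-1)\mathbf 1\{y>\theta_\Gamma(Q)\}$. The map $t\mapsto Q[\psi_t]$ has slope at most $-1$ and is continuous in $Q$, so $\theta_\Gamma$ is continuous.

**Theorem 5.**

*(a) The best doubly valid replacement for $\theta_\Gamma$ is*
$$\operatorname{cav}\theta_\Gamma(Q)=Q[y]+\inf_s Q[s^2].$$
*The infimum is over bounded $s\ge0$ such that*
$$s(v)+\sqrt\Gamma\,s(u)\ \ge\ \sqrt{(\Gamma-1)(v-u)}\qquad\text{for all }u<v\text{ in }\mathcal Y.\tag{5}$$

*(b) We have $\operatorname{cav}\theta_\Gamma(Q)=\theta_\Gamma(Q)$ if and only if $Q$ has at most two support points.*

*(c) We have $\operatorname{cav}\theta_\Gamma\le\theta_{\Gamma^2}$. If $\mathcal Y$ has at least three points, then $\Gamma^2$ cannot be replaced by a smaller number.*

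Together with Theorems 3 and 4, part (b) settles the question for Rosenbaum's model. At a favorable $P$, a doubly valid procedure can be sharp exactly when $Q_X$ has at most two support points almost surely. The obstruction uses only outcome refinements, so knowing the propensity score does not remove it. When $\mathcal Y$ is finite, part (a) is a convex quadratic program.

**Accuracy of the outcome model.** An analyst may be willing to trust the outcome model up to a small error. For $0<\varepsilon\le1$, let
$$\mathcal N_\varepsilon(P)=\big\{(\nu,g,Q'):\ (1-\varepsilon)Q_x\le Q'_x\le(1+\varepsilon)Q_x\ \text{ for all }x\big\}.$$
Here the covariate law and the propensity score are known exactly. Every conditional outcome probability is known to relative error $\varepsilon$.

**Theorem 6.** *In Rosenbaum's model, suppose that $\nu$ is atomless and that $Q_X$ has at least three support points with positive probability.*

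*(a) There is $c>0$, depending only on $P$ and $\Gamma$, with the following property. For all $n$ and $\varepsilon$, every $U_n$ that covers throughout $\mathcal N_\varepsilon(P)$ satisfies*
$$P^n\big(U_n\ge\Psi(P)+c\,\varepsilon^2\big)\ge1-\alpha .$$

*(b) If the $Q_x$ have uniformly bounded Lebesgue densities, then some $U_n$ covers throughout $\mathcal N_\varepsilon(P)$ and equals $\Psi(P)+C\varepsilon^2+O_P(n^{-1/2})$. The constant $C$ does not depend on $n$ or $\varepsilon$.*

Thus a valid confidence bound can lie within $O_P(n^{-1/2})$ of the sharp bound only if $\varepsilon=O(n^{-1/4})$. When accuracy is all that is assumed about the outcome model, no estimator can weaken this rate requirement.

## 4 Examples

We now apply the theory to three kinds of model: (1) models that reweight the outcome law, (2) models that confine the hidden propensity score to an interval, and (3) models based on explained variance.

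**The opening example.** Here $Q$ puts mass $0.09,0.90,0.01$ on $-1,0,1$. So $\theta_\Gamma(Q)<0$ exactly when $\Gamma<9$, and Theorem 5(c) gives $\operatorname{cav}\theta_\Gamma(Q)<0$ for $\Gamma<3$.

However, $Q$ is the average of $0.98\delta_0+0.02\delta_1$ and $0.18\delta_{-1}+0.82\delta_0$. At $\Gamma=3.5$ this split gives
$$\operatorname{cav}\theta_\Gamma(Q)\ge\frac12\left(\frac{0.07}{1.05}-\frac{0.18}{3.05}\right)>0 .$$
The study withstands hidden bias up to $9$. The most that a doubly valid analysis can certify lies between $3$ and $3.5$.

**Exponential tilting.** The selection model of [RRS00] gives (1) with $\theta(Q)=Q[ye^{\gamma y}]/Q[e^{\gamma y}]$, where $\gamma>0$. Theorem 5(b) and Theorem 6(a) hold for this model too. Their proofs in the appendix cover both cases.

**Interval models.** Following [MPR25], suppose that
$$\ell(g(x))\le\mathrm P(T=1\mid X=x,Y(1)=y)\le u(g(x)),$$
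where $\ell$ and $u$ are continuous and $0<\ell(g)<g<u(g)\le1$.

**Theorem 7.** *The sharp bound of an interval model always satisfies $\Psi^{\rm out}=\Psi$. It admits double validity if and only if $g/\ell(g)$ is concave and $g/u(g)$ is convex on $[\eta,1-\eta]$.*

In Tan's model with parameter $\Lambda$, the two ratios are $g+\Lambda^{\pm1}(1-g)$. Both are affine, in agreement with [DGK25]. Conditional $c$-dependence [MP18], with $0<c<\eta$, has $g/\ell(g)=g/(g-c)$. This is strictly convex, so the model does not admit double validity.

**Partial $R^2$.** The omitted variable bound of [CCN+22], applied to the outcome $TY$ with a fixed sensitivity constant $\kappa>0$, is
$$\Psi(P)=\mathbb E\,Q_X[y]+\kappa\,\sigma\sqrt{\mathbb E[1/g(X)]},\qquad\sigma^2=\mathbb E[g(X)\operatorname{var}(Q_X)].$$
This bound is not local, but Theorem 3 applies. An outcome refinement changes only $\sigma$, and by the law of total variance it cannot increase it. A propensity refinement changes only $\mathbb E[1/g]$. By convexity, this is largest when $\tilde g\in\{\eta,1-\eta\}$. Therefore
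$$\Psi^*(P)=\mathbb E\,Q_X[y]+\kappa\,\sigma\sqrt{\frac{\mathrm P(T=0)}{\eta(1-\eta)}}\,.$$
So, apart from the marginal treatment rate, the assumed overlap constant takes the place of the overlap estimated from the data.

The table collects these conclusions. Conditions are understood almost surely.

| Model | $\Psi^{\rm out}=\Psi$ | $\Psi^{\rm prop}=\Psi$ |
|---|---|---|
| Tan | always | always |
| Rosenbaum | iff $Q_X$ has at most two support points | always |
| Exponential tilting | iff $Q_X$ has at most two support points | always |
| $c$-dependence | always | fails for some binary outcomes |
| Partial $R^2$, with $\sigma>0$ | always | iff $g(X)\in\{\eta,1-\eta\}$ |

## 5 Related Work

The closest work is [DGK25], which introduces double validity and establishes it for Tan's model. Tan [Tan24] also obtains bounds in that model that survive a misspecified quantile regression. Jin, Ren and Zhou [JRZ22] prove a one-sided validity property for divergence models. Ji, Lei and Spector [JLS23] do so for optimal transport bounds. These are constructions based on weak duality, and the estimator in Section 2 is of the same kind. What we add is the converse, for arbitrary procedures, and the exact loss when the construction cannot be sharp.

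Formula (4) is from [YNB+22]. The inequality in Theorem 5(c) reflects the nesting of Rosenbaum's and Tan's models described by Zhao, Small and Bhattacharya [ZSB19].

Hiding variation inside a continuous covariate is a standard lower bound technique. It appears in Robins and Ritov [RR97] and in Barber's work on distribution-free inference [Bar20]. Theorem 6 is in the spirit of the structure-agnostic lower bounds of [BKW23]. Donoho [Don88] showed that some functionals allow confidence bounds on one side only, and built such bounds by optimizing over a neighborhood of the empirical law. We use that device for Theorem 3(b).

Veitch and Zaveri [VZ20] define a sensitivity model through a Beta-distributed propensity refinement, which leaves the observed law unchanged. Optimizing over mean-preserving splits to get a concave envelope is familiar from Bayesian persuasion [KG11].

## 6 Limitations and Future Directions

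**Uniformity.** Our lower bounds concern coverage that holds uniformly over the untrusted nuisance function. They do not prevent an estimator from being consistent at each fixed law. They also need an atomless covariate, so they do not affect Rosenbaum's analysis of exactly matched pairs. Smoothness assumptions restrict the refinements that can be hidden, and can lower the price.

**Scope.** We treat one potential outcome at a time. This covers the unidentified part of the effect on the treated or on the untreated. We have not computed envelopes for models that couple the two arms. We also assume bounded outcomes.

**Computation.** The statistic in Theorem 3(b) shows what is attainable, but it is not meant for use. The score in Section 2 is practical whenever (2) can be solved. An efficient solver for (5) with continuous outcomes would be useful.

## 7 Societal Consequences

Sensitivity analyses are often used to argue that an observational finding is safe to act on. Our results identify when that argument survives a poor model fit, and give a correction when it does not. The correction is a worst-case one. Applied where the fitted models deserve trust, it could make sound evidence look weaker than it is.

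## A Proofs

Let $V$ be uniform on $[0,1]$ and independent of $X$. All our spaces are standard Borel. So a refinement of either kind can be realized as a pair $(\tilde g(X,V),\tilde Q(X,V))$, in which one coordinate is the original nuisance function and does not depend on $V$. Let $\tilde m$ be the law of this pair. For a function $v:[0,1]^d\to[0,1]$, define the data law
$$P_v=\big(\nu,\ \tilde g(\cdot,v(\cdot)),\ \tilde Q(\cdot,v(\cdot))\big).$$

**Lemma 8.** *If $\nu$ is atomless and $U_n$ covers at every $P_v$, then $P^n(U_n\ge H(\tilde m))\ge1-\alpha$.*

*Proof.* Partition the covariate space into cells $A_1,\dots,A_k$ of $\nu$-mass $1/k$. Let $V_1,\dots,V_k$ be independent uniforms, and let $v$ equal $V_j$ on $A_j$.

For a continuous function $\phi$, its integral against the profile of $P_v$ is
$$\sum_{j=1}^k\int_{A_j}\phi\big(\tilde g(x,V_j),\tilde Q(x,V_j)\big)\,\nu(dx).$$
The terms are independent and bounded by $\|\phi\|_\infty/k$. So the sum has mean $\int\phi\,d\tilde m$ and variance at most $\|\phi\|_\infty^2/k$. Countably many such $\phi$ determine weak convergence. Hence $\Psi(P_v)\to H(\tilde m)$ in probability as $k\to\infty$.

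Now draw $v$, and then draw a sample from $P_v$. The covariates have law $\nu^n$ and are independent of $v$. They fall in distinct cells except with probability at most $n^2/k$. Given covariates in distinct cells, the pairs $(T_i,Y_i)$ are independent, and
$$\mathrm P(T_i=1,Y_i\in B\mid X_1,\dots,X_n)=\int_0^1\tilde g(X_i,t)\,\tilde Q(X_i,t)(B)\,dt=g(X_i)\,Q_{X_i}(B).$$
The last step uses that one of the two factors is constant in $t$. Thus the mixture of the $P_v^n$ is within $n^2/k$ of $P^n$ in total variation.

For $\delta>0$, coverage at each $P_v$ now gives
$$P^n\big(U_n\ge H(\tilde m)-\delta\big)\ge1-\alpha-\mathrm P\big(\Psi(P_v)<H(\tilde m)-\delta\big)-n^2/k .$$
Let $k\to\infty$, and then let $\delta\downarrow0$. ∎

**Proof of Theorem 3.** (a) For an outcome refinement, every $P_v$ has propensity score $\hat g$. For a propensity refinement, every $P_v$ has outcome law $\hat Q$. So Lemma 8 applies to all refinements of $P$. Take a sequence of them with $H(\tilde m)\uparrow\Psi^*(P)$, and use continuity of $P^n$ along decreasing events.

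(b) Put $W=(X,\hat g(X),\hat Q_X)$. The triple $(W,T,Y)$ takes values in a compact metric space. Let $\phi_1,\phi_2,\dots$ be dense in the unit ball of continuous functions on that space, and set
$$d(P,P')^2=\sum_{j\ge1}2^{-j}\big(\mathbb E_P\phi_j(W,T,Y)-\mathbb E_{P'}\phi_j(W,T,Y)\big)^2 .$$
Convergence in $d$ is weak convergence of the law of $(W,T,Y)$. The empirical law $P_n$ satisfies $\mathbb E\,d(P_n,P)^2\le1/n$. With $r_n=\alpha^{-1/2}n^{-1/4}$, Markov's inequality gives
$$P^n\big(d(P_n,P)\ge r_n\big)\le\alpha n^{-1/2}.$$

Let $\mathcal M$ be the set of laws for which at least one fit is right. Define
$$U_n=\sup\{\Psi(P'):P'\in\mathcal M,\ d(P_n,P')<r_n\},$$
with value $\min H$ if the set is empty. This is a lower semicontinuous function of $P_n$, so it is measurable. It is doubly valid, even at level $\alpha n^{-1/2}$. By part (a), $P^n(U_n\ge\Psi^*(P))\to1$ at every favorable $P$.

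For the other direction, note that with probability tending to one, every $P'$ in the supremum has $d(P',P)<2r_n$. So it suffices to show that $\limsup\Psi(P_k)\le\Psi^*(P)$ whenever $P_k=(\nu_k,g_k,Q_k)\in\mathcal M$ and $d(P_k,P)\to0$.

Pass to a subsequence that attains the limit superior, and along which the same fit is always right. By compactness, we may also assume that the law of $(W,g_k(X),Q_{k,X})$ under $P_k$ converges to the law of some $(W,\tilde g,\tilde Q)$. In the limit, $W$ has its law under $P$, so $W=(X,g(X),Q_X)$ almost surely. Continuity of $H$ gives
$$\Psi(P_k)\to H\big(\text{law of }(\tilde g,\tilde Q)\big).$$
For continuous functions $a$ and $f$,
$$\mathbb E\big[a(X)\,\tilde g\,\tilde Q[f]\big]=\lim_k\mathbb E_{P_k}\big[a(X)\,Tf(Y)\big]=\mathbb E\big[a(X)\,g(X)\,Q_X[f]\big].$$
Therefore
$$\mathbb E[\tilde g\,\tilde Q\mid X]=g(X)\,Q_X.\tag{6}$$

Suppose that $g_k=\hat g$ along the subsequence. Equality of $g_k(X)$ with the second coordinate of $W$ is a closed condition, so $\tilde g=g(X)$ almost surely. Since $g\ge\eta$, (6) shows that $\tilde Q$ is an outcome refinement.

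Suppose instead that $Q_k=\hat Q$. In the same way, $\tilde Q=Q_X$ almost surely. Taking total masses in (6) shows that $\tilde g$ is a propensity refinement.

In both cases the limit is at most $\Psi^*(P)$. ∎

**Proof of Theorem 4.** Given $X$, an outcome refinement is a random law with mean $Q_X$. So $\Psi^{\rm out}(P)\le\mathbb E\operatorname{cav}_Qh(g(X),Q_X)$.

For equality, consider the triples $(g,Q,\pi)$ in which $\pi$ is a distribution over laws with mean $Q$. They form a closed subset of a product of compact metric spaces, and $\int h(g,R)\,\pi(dR)$ is continuous on it. A continuous function on such a set has a maximizer over the last coordinate that is Borel in the others [BS78, Proposition 7.33]. Drawing $\tilde Q$ from this maximizer at $(g(X),Q_X)$ attains the bound. The proof for $\Psi^{\rm prop}$ is the same.

If $h$ is separately concave, Jensen's inequality shows that both envelopes equal $h$. If it is not, one envelope exceeds $h$ at some point $(g,Q)$. Take $\nu$ uniform and the nuisance functions constant at that point. Then $\Psi^*(P)>\Psi(P)$. ∎

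**Lemma 9.** *Let $\theta$ be $\theta_\Gamma$ or the exponentially tilted mean. For each $Q$ with at least three support points, there are a constant $c(Q)>0$ and a function $\xi$ with $|\xi|\le1$ and $Q[\xi]=0$, such that*
$$\tfrac12\theta\big((1+\varepsilon\xi)Q\big)+\tfrac12\theta\big((1-\varepsilon\xi)Q\big)\ge\theta(Q)+c(Q)\,\varepsilon^2\qquad(0\le\varepsilon\le1).$$
*Both can be chosen Borel in $Q$.*

*Proof.* Let $t=\theta(Q)$. Take $w=1+(\Gamma-1)\mathbf 1\{y>t\}$ for Rosenbaum's model and $w=e^{\gamma y}$ for tilting. Put $z=w\cdot(y-t)$. Then $Q[z]=0$, and for every law $R$,
$$\theta(R)\ge t+R[z]/R[w].\tag{7}$$
This follows from (4) in the first case and is an identity in the second.

We claim that $1,w,z$ are linearly independent in $L^2(Q)$. For tilting, this holds because a nontrivial combination of $1$, $e^{\gamma y}$ and $ye^{\gamma y}$ has at most two real zeros. For Rosenbaum's model, both $\{y\le t\}$ and $\{y>t\}$ have positive mass. On at least one of them $Q$ is not concentrated at a point, and there $w$ is constant while $z$ is not. So $z$ has coefficient zero in any linear relation. The claim follows because $w$ is not constant.

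Let $w_0=w-Q[w]$, and let $r<1$ be the correlation of $z$ and $w_0$ under $Q$. With norms in $L^2(Q)$, put
$$\xi_0=z/\|z\|-w_0/\|w_0\|.$$
Then $Q[\xi_0]=0$, $Q[\xi_0z]=(1-r)\|z\|$ and $Q[\xi_0w]=-(1-r)\|w_0\|$.

Let $M_0$ be a constant that bounds $|z|$ and $|w_0|$ for all $Q$. Define $\xi$ by dividing $\xi_0$ by $M_0/\|z\|+M_0/\|w_0\|$, so that $|\xi|\le1$. Write $A=Q[\xi z]>0$, $B=-Q[\xi w]>0$ and $D=Q[w]$. The numbers $D\mp\varepsilon B$ are means of $w$ under probability laws, so they are positive. By (7), the left side in the lemma exceeds $t$ by at least
$$\frac12\left(\frac{\varepsilon A}{D-\varepsilon B}-\frac{\varepsilon A}{D+\varepsilon B}\right)=\frac{\varepsilon^2AB}{D^2-\varepsilon^2B^2}\ge\frac{AB}{D^2}\,\varepsilon^2 .$$
Take $c(Q)=AB/D^2$. Every quantity in the construction is Borel in $Q$. ∎

**Proof of Theorem 5.** For $u<v$ and $R=(1-p)\delta_u+p\delta_v$, (4) gives
$$\theta_\Gamma(R)=u+\frac{\Gamma p\,(v-u)}{1-p+\Gamma p}=R[y]+\frac{(\Gamma-1)\,p(1-p)(v-u)}{1-p+\Gamma p}.\tag{8}$$

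(a) By (2), it suffices to show that $\mathcal F$ consists of the functions $y+s^2$ with $s$ satisfying (5).

The inequality $R[f]\ge\theta_\Gamma(R)$ holds at all point masses if and only if $f=y+s^2$ for some $s\ge0$. By (8), it then holds at the two-point law $R$ if and only if
$$\Gamma s(u)^2+s(v)^2+\frac{1-p}{p}\,s(u)^2+\frac{p}{1-p}\,\Gamma s(v)^2\ \ge\ (\Gamma-1)(v-u).$$
The infimum of the left side over $p\in(0,1)$ is $\big(\sqrt\Gamma\,s(u)+s(v)\big)^2$. So (5) is equivalent to the inequality at all two-point laws.

It remains to pass to a general law $R$. Let $t=\theta_\Gamma(R)$, so that $\psi_t(Y)$ has mean zero under $R$. Every mean-zero law on the line is a mixture of mean-zero laws with at most two support points. Since $\psi_t$ is strictly increasing, $R$ is a mixture of laws $R'$ with at most two support points and $R'[\psi_t]=0$. Each has $\theta_\Gamma(R')=t$, so $R'[f]\ge t$. Averaging gives $R[f]\ge t$.

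(b) If $Q$ is carried by two points, then so is almost every law in a mixture with mean $Q$. The first expression in (8) is concave in $p$, so $\operatorname{cav}\theta_\Gamma(Q)=\theta_\Gamma(Q)$. For tilting, (8) holds with $\Gamma=e^{\gamma(v-u)}$, and the same argument applies. If $Q$ has at least three support points, Lemma 9 gives strict inequality.

(c) In (4), the normalized weight $w/R[w]$ lies in $[\Gamma^{-1},\Gamma]$. So, for every $t$, the function
$$f_t(y)=t+\Gamma(y-t)_+-\Gamma^{-1}(t-y)_+$$
belongs to $\mathcal F$. At $t=\theta_{\Gamma^2}(Q)$ we have $Q[f_t]=t$. The inequality follows from (2).

For sharpness, translate so that $\mathcal Y$ contains points $-A<0<B$. Fix $1\le\Gamma'<\Gamma^2$. Let $Q$ put masses $a$, $1-a-b$ and $b$ on these points, where $aA=\Gamma'bB$. Then $\theta_{\Gamma'}(Q)=0$. For small $b$, the law $Q$ is the average of $(1-2b)\delta_0+2b\delta_B$ and $2a\delta_{-A}+(1-2a)\delta_0$. By (8), as $b\downarrow0$,
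$$\operatorname{cav}\theta_\Gamma(Q)\ge\frac{\Gamma bB}{1+2b(\Gamma-1)}-\frac{aA}{\Gamma-2a(\Gamma-1)}=bB\left(\Gamma-\frac{\Gamma'}{\Gamma}+o(1)\right).$$
This is positive for small $b$. ∎

**Proof of Theorem 6.** (a) Let $\xi_x$ and $c(Q_x)$ be given by Lemma 9. Set both to zero where $Q_x$ has at most two support points. Use the outcome refinement $\tilde Q=(1\pm\varepsilon\xi_X)Q_X$, with a fair random sign. Every $P_v$ then lies in $\mathcal N_\varepsilon(P)$. By (1) and Lemma 9,
$$H(\tilde m)\ge\Psi(P)+\varepsilon^2\,\mathbb E\big[(1-g(X))\,c(Q_X)\big].$$
The expectation is positive, and Lemma 8 completes the proof.

(b) Let $M$ bound the densities, and let $L$ be the diameter of $\mathcal Y$. Fix $x$ and drop it from the notation. Put $t=\theta_\Gamma(Q)$ and $D=1+(\Gamma-1)Q(Y>t)$.

Let $Q'$ satisfy the constraint defining $\mathcal N_\varepsilon(P)$, and put $t'=\theta_\Gamma(Q')$. Since $Q[\psi_t]=0$,
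$$|Q'[\psi_t]|\le\varepsilon\,Q[|\psi_t|]=2\varepsilon\,Q[(t-y)_+]\le2L\varepsilon .$$
The map $r\mapsto Q'[\psi_r]$ has derivative $-1-(\Gamma-1)Q'(Y>r)$, and it vanishes at $t'$. By the mean value theorem,
$$t'-t=Q'[\psi_t]/D',\qquad D'=1+(\Gamma-1)Q'(Y>r),$$
for some $r$ between $t$ and $t'$. Hence $|t'-t|\le2L\varepsilon$ and $|D'-D|\le(\Gamma-1)(1+2LM)\varepsilon$. Because $D,D'\ge1$,
$$\theta_\Gamma(Q')\le Q'\big[t+\psi_t/D\big]+C\varepsilon^2,\qquad C=2L(\Gamma-1)(1+2LM).$$

Now use the score $\varphi$ with $\hat g=g$, $f_x=t+\psi_t/D$ and $\hat\rho(x)=t$, where $t$ and $D$ are computed from $Q_x$. Identity (3) holds for any bounded $f_x$. It shows that the mean of $\varphi$ is at least $\Psi(P')-C\varepsilon^2$ under each $P'\in\mathcal N_\varepsilon(P)$, and equals $\Psi(P)$ under $P$. The score is bounded. So its sample mean, plus $C\varepsilon^2$, plus Hoeffding's margin of order $n^{-1/2}$, has the stated properties. ∎

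**Proof of Theorem 7.** Given $X=x$, Bayes' rule shows that the law of $Y(1)$ has density
$$w(y)=g(x)/\mathrm P(T=1\mid X=x,Y(1)=y)$$
with respect to $Q_x$. Put $a(g)=g/\ell(g)-1$ and $b(g)=1-g/u(g)$. Both are positive and continuous. The model allows exactly the densities with $1-b\le w\le1+a$ and $Q[w]=1$. The sharp bound is therefore local, with
$$h(g,Q)=\max_wQ[wy]=Q[y]+\min_t\ Q\big[a(g)(y-t)_++b(g)(t-y)_+\big].\tag{9}$$
To see the second equality, write $Q[wy]-Q[y]=Q[(w-1)(y-t)]$. This gives "$\le$" for every $t$. Equality holds when $t$ is an $a/(a+b)$ quantile of $Q$, with $w=1+a$ above $t$, $w=1-b$ below $t$, and $w(t)$ chosen so that $Q[w]=1$. The minimum may be taken over the convex hull of $\mathcal Y$, so $h$ is continuous.

By (9), $h$ is a minimum of affine functions of $Q$. It is therefore concave in $Q$, and $\Psi^{\rm out}=\Psi$. If $a$ and $b$ are concave, then $h$ is also a minimum of concave functions of $g$, and Theorem 4 applies.

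Conversely, take points $y_0<y_1$ in $\mathcal Y$ and let $Q=(1-p)\delta_{y_0}+p\delta_{y_1}$. Then
$$h(g,Q)=Q[y]+(y_1-y_0)\min\{p\,a(g),\,(1-p)\,b(g)\}.$$
For small $p>0$, the first entry is the minimum throughout $[\eta,1-\eta]$. For $p<1$ close to one, the second is. So concavity of $h$ in $g$ forces both $a$ and $b$ to be concave, which is the stated condition. ∎
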